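\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[capitalise]{cleveref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{qst}[thm]{Question}
\newtheorem*{qst*}{Question}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HOD}{\textnormal{HOD}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\cf}{\textnormal{cf}}
\newcommand{\ot}{\textnormal{ot}}
\newcommand{\tp}{\textnormal{tp}}

\begin{document}
\title{Small Extensions of HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper settles the supercompact case of a question of Goldberg about ordinal
definability under the Ultrapower Axiom. The axiom was introduced in \cite{Seed},
where comparisons of ultrapowers are used to wellorder the countably complete
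ultrafilters on ordinals, and so to show that each of them is ordinal definable.
When \(\kappa\) is supercompact, it follows that \(V=\HOD_A\) for some
\(A\subseteq\kappa\), and that \(V\) is a generic extension of \(\HOD\) by a
forcing of size at most \(2^{2^\kappa}\).

One cannot hope to prove \(V=\HOD\), since the axiom survives the addition of a
Cohen real. In that example, however, the missing information sits at the bottom
of the cumulative hierarchy. Goldberg subsequently asked whether there are
examples of another kind. We take the question from the introduction of
\cite{Kaplan}.

\begin{qst*}[Goldberg]
Can a model of the Ultrapower Axiom have a measurable, strong, or supercompact
cardinal \(\kappa\) such that \(V\neq\HOD_X\) for every \(X\in V_\kappa\)?
\end{qst*}

Kaplan \cite{Kaplan} recently gave a positive answer for measurable and for strong
cardinals, by forcing over canonical inner models with discrete products. (An
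earlier construction of Ben-Neria and Kaplan \cite{BenNeriaKaplan} preserves the
axiom while adding subsets to a measurable cardinal, but its model satisfies
\(V=\HOD\).) Much higher up, Goldberg \cite{Unique} showed that the answer is
negative when \(\kappa\) is extendible, even under a weakened form of the axiom.
To our knowledge the supercompact case has remained open. We show that the answer
there is negative.

\begin{thm}[Ultrapower Axiom]\label{Main}
Suppose \(\kappa\) is supercompact, or just strongly compact. Then \(V=\HOD_X\)
for some bounded set \(X\subseteq\kappa\). Consequently \(V\) is a generic
extension of \(\HOD\) by a forcing of size less than \(\kappa\).
\end{thm}

By Kaplan's theorem, the hypothesis cannot be weakened to a strong cardinal. It is
not known whether the Ultrapower Axiom is consistent with a supercompact cardinal,
so it is worth noting that the phenomenon begins at a level that inner model
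theory can reach.

\begin{thm}[Ultrapower Axiom]\label{Local}
Suppose \(\kappa\) is \(2^{2^\kappa}\)-supercompact. Then there is a bounded set
\(X\subseteq\kappa\) such that \(V_{\kappa+3}\subseteq\HOD_X\).
\end{thm}

Granting an iteration hypothesis and sufficient supercompactness in \(V\), Woodin
has shown that the hypotheses of \cref{Local} hold in an inner model; see
\cite[Section 2]{Seed}.

Besides the definability of ultrafilters, the proofs use a second consequence of
comparison from \cite{Seed}: two ultrafilters with the same ultrapower have the
same ultrapower embedding. Let us say that {\it uniqueness holds at \(\kappa\)} if
this is true of all \(\kappa\)-complete ultrafilters. Woodin observed that
\(V=\HOD\) implies uniqueness (see \cite{Unique}). Our argument is really a
partial converse to this observation, and the converse is a theorem of ZFC.

\begin{thm}\label{Equivalence}
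Suppose \(\kappa\) is strongly compact and \(V\) is a set-generic extension of
\(\HOD\). Then the following are equivalent:
\begin{enumerate}[(1)]
\item Uniqueness holds at \(\kappa\).
\item \(V\) is a generic extension of \(\HOD\) by a forcing of size less than
\(\kappa\).
\item \(V=\HOD_X\) for some \(X\in V_\kappa\).
\end{enumerate}
\end{thm}

The same method applies to grounds other than \(\HOD\). It places a general limit
on the use of forcing to produce models of the Ultrapower Axiom, whatever the
ground model may be.

\begin{thm}\label{Homogeneous}
Suppose \(V\) is a generic extension of \(W\) by a weakly homogeneous set forcing.
If \(\kappa\) is strongly compact and uniqueness holds at \(\kappa\), then \(V\)
is a generic extension of \(W\) by a forcing of size less than \(\kappa\). In
particular, this is so if \(V\) satisfies the Ultrapower Axiom and \(\kappa\) is
strongly compact.
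\end{thm}

Here is the idea. Suppose \(V=\HOD_A\), but \(A\) is not ordinal definable from
any bounded subset of \(\kappa\). Compactness then provides an ultrapower
\(j:V\to M\) whose seed differs from \(j(A)\), yet belongs to \(j(S)\) for every
ordinal definable set \(S\) containing \(A\). Every set is definable from \(A\)
and an ordinal, so we can define a second elementary embedding of \(V\) into \(M\)
by sending \(A\) to the seed. This turns out to be an ultrapower embedding as
well. Comparing it with \(j\) shows that the two are equal, which is absurd.

The paper is arranged as follows. \cref{UASection} collects what we need about
comparisons. In \cref{TwinSection} we construct the second embedding. In
\cref{DichotomySection} we show that the construction can be carried out unless
\(A\) is definable from a small parameter, and we deduce \cref{Equivalence} and
\cref{Homogeneous}. In \cref{DefinabilitySection} we prove \cref{Local} and
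\cref{Main}. \cref{QuestionSection} lists some problems that we leave open.

\section{The Ultrapower Axiom}\label{UASection}
We work in ZFC. If \(U\) is a countably complete ultrafilter, then
\(j_U:V\to M_U\) denotes its transitive ultrapower, and the point \([\id]_U\) is
its {\it seed}. By an ultrapower embedding of a model we always mean one formed
inside that model from one of its countably complete ultrafilters.

\begin{defn}
A {\it comparison} of countably complete ultrafilters \(U_0\) and \(U_1\) consists
of ultrapower embeddings \(k_0:M_{U_0}\to P\) and \(k_1:M_{U_1}\to P\) with a
common target such that \(k_0\circ j_{U_0}=k_1\circ j_{U_1}\). The {\it Ultrapower
Axiom} asserts that any two countably complete ultrafilters have a comparison.
\end{defn}

We quote three results of Goldberg. The first two are in \cite[Section 3.2]{Seed},
and the third is in \cite{Compact}. See also \cite{Book}.

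\begin{thm}[Ultrapower Axiom]\label{Quoted}\leavevmode
\begin{enumerate}[(1)]
\item Every ultrapower embedding of \(V\) is induced by an ordinal definable
ultrafilter.
\item If \(\kappa\) is supercompact, \(A\subseteq\kappa\), and
\(V_\kappa\subseteq\HOD_A\), then \(V=\HOD_A\).
\item The least strongly compact cardinal, if there is one, is supercompact.
\end{enumerate}
\end{thm}

The next two lemmas also appear in \cite{Seed}. We include their short proofs,
since we will apply them in an inner model where the Ultrapower Axiom is not known
to hold.

\begin{lma}[Woodin]\label{Ordinals}
Ultrapower embeddings with the same target agree on the ordinals.
\begin{proof}
Otherwise, let \(\alpha\) be the least ordinal at which some two ultrapower
embeddings with a common target differ. Then \(\alpha\) is definable without
parameters. Any elementary embedding from \(V\) to a model \(M\) must send
\(\alpha\) to the ordinal having the same definition in \(M\). This contradicts
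the choice of \(\alpha\).
\end{proof}
\end{lma}

\begin{lma}[Goldberg]\label{Uniqueness}
If \(U_0\) and \(U_1\) have a comparison and \(M_{U_0}=M_{U_1}\), then
\(j_{U_0}=j_{U_1}\).
\begin{proof}
Let \(k_0,k_1\) be a comparison. By \cref{Ordinals}, applied in the common
ultrapower, \(k_0\) and \(k_1\) agree on the ordinals. So for any set of ordinals
\(A\) and any ordinal \(\xi\),
\[\xi\in j_{U_0}(A)\iff k_0(\xi)\in k_0(j_{U_0}(A))
\iff k_1(\xi)\in k_1(j_{U_1}(A))\iff \xi\in j_{U_1}(A)\]
Every set is coded by a set of ordinals, so \(j_{U_0}=j_{U_1}\).
\end{proof}
\end{lma}

We also need to know that comparisons pass to sufficiently large inner models. The
point is that a comparison amounts to an identity between two sums of ultrafilters
\cite[Section 2]{Seed}. We write \(\forall^U x\) for ``for \(U\)-almost all
\(x\).''

\begin{lma}\label{Descent}
Suppose \(\lambda\) is an infinite cardinal, \(Y\in H_{\lambda^+}\), and \(N\) is
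an inner model of \textnormal{ZFC} containing \(H_{(2^\lambda)^+}\). If two
countably complete ultrafilters on \(Y\) have a comparison in \(V\), then they
have one in \(N\).
\begin{proof}
Let \(k_0,k_1\) be a comparison of \(U_0\) and \(U_1\). Write \(j_i=j_{U_i}\) and
\(a_i=[\id]_{U_i}\). Let \(D\) be the \(M_{U_0}\)-ultrafilter on \(j_0(Y)\)
derived from \(k_0\) using \(k_1(a_1)\). As \(k_0\) is definable over \(M_{U_0}\),
\(D\) is a countably complete ultrafilter of \(M_{U_0}\). So \(D\) is represented
by a sequence \(\langle D_x:x\in Y\rangle\) of countably complete ultrafilters on
\(Y\). Define \(\langle E_y:y\in Y\rangle\) in the same way with the two sides
exchanged. For every \(R\subseteq Y\times Y\),
\begin{align*}
\forall^{U_0}x\ \forall^{D_x}y\ (x,y)\in R
&\iff (k_0(a_0),k_1(a_1))\in k_0(j_0(R))\\
&\iff (k_0(a_0),k_1(a_1))\in k_1(j_1(R))\\
&\iff \forall^{U_1}y\ \forall^{E_y}x\ (x,y)\in R
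\end{align*}
The ultrafilters \(U_0,U_1\) and both sequences lie in \(H_{(2^\lambda)^+}\), so
this equivalence holds in \(N\).

Working in \(N\), take the ultrapower by \(U_0\) followed by the ultrapower by
\([x\mapsto D_x]_{U_0}\). Take also the ultrapower by \(U_1\) followed by the
ultrapower by \([y\mapsto E_y]_{U_1}\). By the equivalence, both composite
embeddings are the ultrapower embedding of a single ultrafilter on \(Y\times Y\).
Their second steps therefore form a comparison in \(N\).
\end{proof}
\end{lma}

\section{The Twin Embedding}\label{TwinSection}
To treat \(\HOD\) and other grounds together, we allow definitions to use
parameters from an inner model. A reader interested only in \cref{Main} and
\cref{Local} may take \(\Gamma=\HOD\) throughout, in which case
``\(\Gamma\)-definable'' means ``ordinal definable.''

\begin{defn}
A {\it base} is an inner model \(\Gamma\) of ZFC that is definable from parameters
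belonging to \(\Gamma\). A set is {\it \(\Gamma\)-definable from \(A\)} if it is
definable over some \(V_\alpha\) from \(A\) and finitely many elements of
\(\Gamma\). For a set of ordinals \(A\), the class of sets that are hereditarily
\(\Gamma\)-definable from \(A\) is denoted by \(\HOD_{\Gamma,A}\). We omit \(A\)
from this terminology when it is empty.
\end{defn}

Clearly \(\HOD\) is a base. So is every ground of \(V\), by the ground model
definability theorem of Laver and Woodin \cite{LaverGround}.

Fix a base \(\Gamma\). The elementary theory of ordinal definability carries over.
By reflection, any set definable in \(V\) from parameters in \(\Gamma\) is
\(\Gamma\)-definable, and the class of \(\Gamma\)-definable sets is itself
definable from such parameters. Any \(\Gamma\)-definable collection of
\(\Gamma\)-definable sets has a \(\Gamma\)-definable wellorder, since the
parameters needed for its members lie in some \(V_\alpha\cap\Gamma\), and this set
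has a wellorder in \(\Gamma\). The same holds relative to \(A\), and so
\(\HOD_{\Gamma,A}\) is an inner model of ZFC containing \(\Gamma\).

For the rest of this section, \(\eta\) is an infinite cardinal,
\(A\subseteq\eta\), and \(N=\HOD_{\Gamma,A}\). We assume that
\(P(\eta)\subseteq N\).

\begin{defn}
A {\it term} is a \(\Gamma\)-definable function \(F:P(\eta)\to N\). The {\it type}
of \(A\), denoted \(\tp(A)\), is the collection of all \(\Gamma\)-definable sets
\(S\subseteq P(\eta)\) with \(A\in S\).
\end{defn}

\begin{lma}\label{Terms}
The class \(N\) is definable from parameters in \(\Gamma\). Every term belongs to
\(N\), and every element of \(N\) has the form \(F(A)\) for some term \(F\).
\begin{proof}
Every subset of \(\eta\) is \(\Gamma\)-definable from \(A\). Hence \(N\) is the
class of sets that are hereditarily \(\Gamma\)-definable from subsets of \(\eta\),
and this description does not mention \(A\). A term is a \(\Gamma\)-definable
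subset of \(N\), so it is an element of \(N\).

Suppose \(y\in N\). Fix a definition of \(y\) over some \(V_\alpha\) from \(A\)
and elements of \(\Gamma\). For \(x\subseteq\eta\), let \(F(x)\) be the set
defined in the same way with \(x\) in place of \(A\), provided this defines an
element of \(N\). Otherwise let \(F(x)=\emptyset\). Then \(F\) is a term and
\(F(A)=y\).
\end{proof}
\end{lma}

Woodin obtained two normal ultrafilters with the same ultrapower by lifting one
embedding to a forcing extension in two ways, using generic filters that differ by
an automorphism; see \cite[Section 3]{Unique}. The following theorem can be seen
as an abstract form of his example in which no forcing or automorphism is given in
advance.

\begin{thm}\label{Twin}
Suppose \(Z\) is a countably complete ultrafilter of \(N\) on \(P(\eta)\) with
\(\tp(A)\subseteq Z\). Let \(j:N\to M\) be its ultrapower, computed in \(N\). Then
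there is a countably complete ultrafilter \(Z'\) of \(N\) on \(P(\eta)\) whose
ultrapower embedding \(j'\) has the same target \(M\), agrees with \(j\) on
\(\Gamma\), and satisfies \(j'(A)=[\id]_Z\).
\begin{proof}
Let \(\varphi\) be a formula and let \(F_1,\dots,F_n\) be terms. By \cref{Terms},
the set
\[S=\{x\subseteq\eta: N\vDash\varphi(F_1(x),\dots,F_n(x))\}\]
is \(\Gamma\)-definable. One of \(S\) and its complement belongs to \(\tp(A)\), so
\(A\in S\) if and only if \(S\in Z\). The terms belong to \(N\), so \L o\'s's
Theorem in \(N\) gives
\[N\vDash\varphi(F_1(A),\dots,F_n(A))\iff M\vDash\varphi([F_1]_Z,\dots,[F_n]_Z)\]
Every element of \(N\) is the value of a term at \(A\). Therefore the equation
\[j'(F(A))=[F]_Z\]
defines an elementary embedding \(j':N\to M\). Taking \(F\) to be constant shows
that \(j'\) agrees with \(j\) on \(\Gamma\), and also that
\(j'(P(\eta))=j(P(\eta))\). Taking \(F\) to be the identity shows that
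\(j'(A)=[\id]_Z\).

We claim that \(j(A)\) generates \(M\) over \(j'[N]\). Fix a function \(f\in N\)
with domain \(P(\eta)\), and a term \(F\) with \(F(A)=f\). For \(x\subseteq\eta\),
let \(H(x)\) be the function on \(P(\eta)\) given by
\[H(x)(y)=F(y)(x)\]
where the right side is read as \(\emptyset\) if \(F(y)\) is not a function
defined at \(x\). Since \(F\in N\), each \(H(x)\) is in \(N\), and so \(H\) is a
term. For all \(x\subseteq\eta\) we have \(H(x)(A)=f(x)\). Hence
\[[f]_Z=[H]_Z(j(A))=j'(H(A))(j(A))\]
This proves the claim.

It follows that \(j'\) is the embedding of \(N\) given by the \(N\)-ultrafilter
\(Z'\) on \(P(\eta)\) derived from \(j'\) using \(j(A)\). It remains to see that
\(Z'\in N\). If \(F\) is a term and \(F(A)\subseteq P(\eta)\), then
\[F(A)\in Z'\iff\{x\subseteq\eta: A\in F(x)\}\in Z\]
So \(Z'\) is \(\Gamma\)-definable from \(A\) and \(Z\). Since \(Z\in N\), \(Z'\)
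is \(\Gamma\)-definable from \(A\) alone, and since \(Z'\subseteq N\), we conclude
that \(Z'\in N\). Being derived from an elementary embedding into a transitive
model, \(Z'\) is countably complete in \(N\).
\end{proof}
\end{thm}

We call \(j'\) the {\it twin} of \(j\). The two embeddings agree on the ordinals,
so \(Z\) and \(Z'\) have the same completeness. They are different embeddings
whenever \(\{A\}\notin Z\).

\section{The Dichotomy}\label{DichotomySection}
We continue to work with a fixed base \(\Gamma\). Recall that a regular
uncountable cardinal \(\kappa\) is {\it \(\theta\)-strongly compact}, where
\(\theta\geq\kappa\), if \(P_\kappa(\theta)\) carries a \(\kappa\)-complete fine
ultrafilter. In that case \(\kappa\) is inaccessible, and is \(\delta\)-strongly
compact whenever \(\kappa\leq\delta\leq\theta\).

If \cref{Twin} cannot be applied, compactness will show that \(A\) is definable
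from a set of fewer than \(\kappa\) ordinals. These ordinals may be large, and the
next lemma replaces them with small ones. Its proof is a version of Solovay's
argument from \cite{Solovay}. The use of that argument to establish covering
properties of \(\HOD\) is due to Woodin, and to Goldberg \cite{Note} in the
strongly compact case.

\begin{lma}\label{Cover}
Suppose \(\kappa\leq\eta\) are cardinals, \(\delta=(2^\eta)^+\), and \(\kappa\) is
\(\delta\)-strongly compact. Suppose \(A\subseteq\eta\) and
\(N=\HOD_{\Gamma,A}\) contains every subset of \(\delta\). Then every set of
ordinals \(\sigma\in N\) with \(|\sigma|<\kappa\) is \(\Gamma\)-definable from a
bounded subset of \(\kappa\).
\begin{proof}
Write \(\sigma=F(A)\) for a term \(F\). Let \(B\) be the union of those values of
\(F\) that are sets of fewer than \(\kappa\) ordinals. Then \(B\) is
\(\Gamma\)-definable, \(\sigma\subseteq B\), and \(|B|\leq 2^\eta\). Replacing
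\(\sigma\) with its image under the transitive collapse of \(B\), we may assume
that \(\sigma\subseteq\delta\).

Every club \(C\subseteq\delta\) contains a club that belongs to \(\HOD_\Gamma\).
Indeed, \(C=G(A)\) for some term \(G\), and the intersection of those values of
\(G\) that are club in \(\delta\) is a \(\Gamma\)-definable club, because
\(2^\eta<\delta\). Working in \(\HOD_\Gamma\), choose a sequence
\(\vec T=\langle T_\alpha:\alpha<\delta\rangle\) of pairwise disjoint stationary
subsets of \(\delta\) consisting of ordinals of countable cofinality. By what we
have just shown, each \(T_\alpha\) is stationary in \(V\). For \(\nu<\delta\) of
uncountable cofinality, let
\[\tau(\nu)=\{\alpha<\delta: T_\alpha\cap\nu\text{ is stationary in }\nu\}\]
The set \(\tau(\nu)\) is \(\Gamma\)-definable. Moreover
\(|\tau(\nu)|\leq\cf(\nu)\), since the disjoint sets \(T_\alpha\) for
\(\alpha\in\tau(\nu)\) all meet a fixed club in \(\nu\) of order type
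\(\cf(\nu)\).

We claim that \(\sigma\subseteq\tau(\nu)\) for some \(\nu\) with
\(\omega<\cf(\nu)<\kappa\). Let \(i:V\to M\) be the ultrapower by a
\(\kappa\)-complete fine ultrafilter on \(P_\kappa(\delta)\), and let
\(\nu_*=\sup i[\delta]\). The seed contains \(i[\delta]\) and has size less than
\(i(\kappa)\) in \(M\). Thus \(\nu_*<i(\delta)\) and
\(\omega<\cf^M(\nu_*)<i(\kappa)\).

If \(c\) is club in \(\nu_*\), then \(i^{-1}[c]\) is unbounded in \(\delta\) and
closed under suprema of increasing \(\omega\)-sequences, because \(i\) is
continuous at ordinals of countable cofinality. So \(i^{-1}[c]\) meets every
\(T_\alpha\). Hence \(i(T_\alpha)\cap\nu_*\) is stationary in \(\nu_*\) for every
\(\alpha<\delta\), and therefore
\[i(\sigma)=i[\sigma]\subseteq i[\delta]\subseteq i(\tau)(\nu_*)\]
The claim follows by elementarity.

Fix such a \(\nu\), and let
\(X=\{\ot(\tau(\nu)\cap\alpha):\alpha\in\sigma\}\). Then \(X\) is bounded in
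\(\kappa\), and \(\sigma\) is definable from \(X\) and \(\tau(\nu)\).
\end{proof}
\end{lma}

\begin{thm}\label{Dichotomy}
Suppose \(\kappa\leq\eta\) are cardinals, \(\theta=2^{2^\eta}\), and \(\kappa\) is
\(\theta\)-strongly compact. Suppose \(A\subseteq\eta\) and
\(N=\HOD_{\Gamma,A}\) contains every subset of \(\theta\). Then at least one of
the following holds:
\begin{enumerate}[(1)]
\item \(A\) is \(\Gamma\)-definable from a bounded subset of \(\kappa\).
\item In \(N\), there are two \(\kappa\)-complete ultrafilters on \(P(\eta)\) with
the same ultrapower but different ultrapower embeddings.
\end{enumerate}
\begin{proof}
Note that \(H_{\theta^+}\subseteq N\), since each element of \(H_{\theta^+}\) is
coded by a subset of \(\theta\).

Suppose first that \(\bigcap\mathcal S=\{A\}\) for some
\(\mathcal S\subseteq\tp(A)\) of size less than \(\kappa\). Fix a
\(\Gamma\)-definable wellorder of the \(\Gamma\)-definable subsets of \(P(\eta)\).
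Its order type is less than \(\theta^+\). Let \(\sigma\) be the set of positions
of the members of \(\mathcal S\) in this wellorder. Then \(A\) is
\(\Gamma\)-definable from \(\sigma\), and \(\sigma\in H_{\theta^+}\subseteq N\).
Since \((2^\eta)^+\leq\theta\), \cref{Cover} applies to \(\sigma\) and yields (1).

Suppose instead that there is no such \(\mathcal S\). Enumerate \(\tp(A)\),
possibly with repetitions, as \(\langle S_\xi:\xi<\theta\rangle\). For each
nonempty \(s\in P_\kappa(\theta)\), choose a point
\(x_s\in\bigcap_{\xi\in s}S_\xi\) different from \(A\). Let \(Z\) be the
pushforward under \(s\mapsto x_s\) of a \(\kappa\)-complete fine ultrafilter on
\(P_\kappa(\theta)\). Then \(Z\) is a \(\kappa\)-complete ultrafilter on
\(P(\eta)\) with \(\tp(A)\subseteq Z\) and \(\{A\}\notin Z\). Also
\(Z\in H_{\theta^+}\subseteq N\).

Let \(j\) be the ultrapower embedding of \(N\) by \(Z\), and let \(j'\) be its
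twin, given by \cref{Twin}. Both come from \(\kappa\)-complete ultrafilters of
\(N\) on \(P(\eta)\), they have the same target, and \(j'(A)=[\id]_Z\neq j(A)\).
Thus (2) holds.
\end{proof}
\end{thm}

To pass from small parameters to small forcing, we use Vop\v enka's theorem (see
\cite[Chapter 15]{Jech}) in the following form.

\begin{lma}\label{Vopenka}
If \(\gamma\) is an infinite cardinal and \(X\subseteq\gamma\), then
\(\HOD_{\Gamma,X}\) is a generic extension of \(\HOD_\Gamma\) by a forcing of size
at most \(2^{2^\gamma}\).
\begin{proof}
Order the nonempty \(\Gamma\)-definable subsets of \(P(\gamma)\) by inclusion.
Using a \(\Gamma\)-definable wellorder, identify this partial order with a partial
order \(\mathbb P\in\HOD_\Gamma\) on an ordinal. Let \(G\) consist of the
conditions containing \(X\). The union of a dense set \(D\in\HOD_\Gamma\) is all
of \(P(\gamma)\), as otherwise its complement would be a condition with no
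extension in \(D\). So \(G\) is generic over \(\HOD_\Gamma\), and clearly
\(G\in\HOD_{\Gamma,X}\).

Every set of ordinals in \(\HOD_{\Gamma,X}\) has the form \(F(X)\) for a
\(\Gamma\)-definable function \(F\) on \(P(\gamma)\). We have \(\xi\in F(X)\) if
and only if \(\{x:\xi\in F(x)\}\in G\), so \(F(X)\in\HOD_\Gamma[G]\). The two
models satisfy ZFC and have the same sets of ordinals, so they are equal.
\end{proof}
\end{lma}

\begin{cor}\label{Grounds}
Suppose \(\kappa\) is strongly compact, uniqueness holds at \(\kappa\), and
\(\Gamma\) is a ground of \(V\). Then \(V=\HOD_{\Gamma,X}\) for some bounded
\(X\subseteq\kappa\), and \(V\) is a generic extension of \(\HOD_\Gamma\) by a
forcing of size less than \(\kappa\).
\begin{proof}
Write \(V=\Gamma[A]\), where \(A\) is generic for a partial order of \(\Gamma\)
whose underlying set is an ordinal. Fix a cardinal \(\eta\geq\kappa\) with
\(A\subseteq\eta\). Every set is the value of a name in \(\Gamma\), so
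\(V=\HOD_{\Gamma,A}\). Apply \cref{Dichotomy} with \(N=V\). Uniqueness excludes
(2), so \(A\) is \(\Gamma\)-definable from a bounded set \(X\subseteq\kappa\).
Hence \(V=\HOD_{\Gamma,X}\). The last assertion follows from \cref{Vopenka}, since
\(\kappa\) is inaccessible.
\end{proof}
\end{cor}

\subsection{Application: Uniqueness of Embeddings}
\begin{proof}[Proof of \cref{Equivalence}]
That (1) implies (2) is \cref{Grounds} with \(\Gamma=\HOD\).

Assume (2). We may take the forcing to be a partial order on an ordinal below
\(\kappa\). The generic filter is then a bounded set \(X\subseteq\kappa\), and
\(V=\HOD[X]=\HOD_X\). So (3) holds.

Assume (3), and let \(j,j':V\to M\) be ultrapower embeddings by
\(\kappa\)-complete ultrafilters. Both fix \(X\), and they agree on the ordinals
by \cref{Ordinals}. Since every set is definable from \(X\) and ordinals,
\(j=j'\). So (1) holds.
\end{proof}

\subsection{Application: Homogeneous Forcing}
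\begin{proof}[Proof of \cref{Homogeneous}]
Take \(\Gamma=W\). By weak homogeneity, every set of ordinals definable in \(V\)
from parameters in \(W\) belongs to \(W\). Thus \(\HOD_\Gamma=W\), and the first
assertion follows from \cref{Grounds}. The second follows from the first by
\cref{Uniqueness}.
\end{proof}

For example, suppose a weakly homogeneous forcing over \(W\) leaves \(\kappa\)
strongly compact, and the extension is not of the form \(W[X]\) for any bounded
\(X\subseteq\kappa\). Then the extension has two \(\kappa\)-complete ultrafilters
with the same ultrapower and different embeddings, and so it violates the
Ultrapower Axiom.

\section{Ordinal Definability}\label{DefinabilitySection}
We now take \(\Gamma=\HOD\). Under the hypotheses of \cref{Local}, the model
\(\HOD_A\) need not be all of \(V\). We first show that for a suitable \(A\), it
is large enough for \cref{Dichotomy} and \cref{Descent} to apply. This is a local
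form of \cref{Quoted}(2). The proof combines Laver's construction \cite{Laver}
with Solovay's method for capturing sets in small ultrapowers.

\begin{lma}[Ultrapower Axiom]\label{Capture}
Suppose \(\kappa\) is \(\theta\)-supercompact, where \(\theta=2^{2^\kappa}\).
Suppose \(A\subseteq\kappa\) codes a bijection between \(\kappa\) and
\(V_\kappa\). Then \(P(\theta)\subseteq\HOD_A\).
\begin{proof}
Let \(\lambda=2^\kappa\), and let \(\lhd\) be the wellorder of \(V_\kappa\) given
by \(A\). Define \(\ell:\kappa\to V_\kappa\) by recursion. If \(\alpha\) is
inaccessible, let \(\ell(\alpha)\) be the \(\lhd\)-least set
\(x\subseteq 2^{2^\alpha}\) that is not of the form
\(j_{\mathcal U}(\ell\restriction\alpha)(\alpha)\) for any normal fine
\(\alpha\)-complete ultrafilter \(\mathcal U\) on \(P_\alpha(2^\alpha)\). If
\(\alpha\) is not inaccessible or there is no such set, let
\(\ell(\alpha)=\emptyset\). Note that \(\ell\) is definable from \(A\) and
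\(\kappa\).

We claim that every \(x\subseteq\theta\) has the form
\(j_{\mathcal U}(\ell)(\kappa)\) for some normal fine \(\kappa\)-complete
ultrafilter \(\mathcal U\) on \(P_\kappa(\lambda)\). Suppose not. Let
\(i:V\to M\) witness that \(\kappa\) is \(\theta\)-supercompact. Since
\(\lambda^{<\kappa}=\lambda\) and \(M\) is closed under \(\theta\)-sequences,
\(M\) contains all subsets of \(\theta\), all ultrafilters on
\(P_\kappa(\lambda)\), and all functions from \(P_\kappa(\lambda)\) to
\(V_\kappa\). It also computes \(2^\kappa\) and \(2^\lambda\) correctly. Thus
\(M\) and \(V\) have the same counterexamples to the claim. As
\(i(\ell)\restriction\kappa=\ell\), the set \(x=i(\ell)(\kappa)\) is one of them.

Let \(\mathcal U\) be derived from \(i\) using \(i[\lambda]\), and let
\(k:M_{\mathcal U}\to M\) be the factor embedding. The range of \(k\) contains
\(\kappa\) and every \(y\subseteq\lambda\), because \(y\) can be recovered from
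\(i(y)\) and \(i[\lambda]\). Being an elementary substructure of \(M\), it also
contains \(\theta\) and a bijection from \(P(\lambda)\) onto \(\theta\). So it
contains every ordinal up to \(\theta\), and \(k\) is the identity on
\(\theta+1\). Since \(k(j_{\mathcal U}(\ell)(\kappa))=x\subseteq\theta\), we get
\(j_{\mathcal U}(\ell)(\kappa)=x\). This contradiction proves the claim.

By \cref{Quoted}(1), each embedding \(j_{\mathcal U}\) is definable from an
ordinal. Hence every subset of \(\theta\) is ordinal definable from \(A\).
\end{proof}
\end{lma}

\begin{proof}[Proof of \cref{Local}]
Let \(\lambda=2^\kappa\) and \(\theta=2^\lambda\). Fix \(A\subseteq\kappa\) coding
a bijection between \(\kappa\) and \(V_\kappa\), and let \(N=\HOD_A\). By
\cref{Capture}, \(H_{\theta^+}\subseteq N\). So \cref{Dichotomy} applies with
\(\eta=\kappa\).

We show that its second alternative fails. Let \(Z\) and \(Z'\) be
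\(\kappa\)-complete ultrafilters of \(N\) on \(P(\kappa)\) that have the same
ultrapower in \(N\). Since \(H_{\theta^+}\subseteq N\), they are
\(\kappa\)-complete ultrafilters of \(V\). By the Ultrapower Axiom they have a
comparison in \(V\), and by \cref{Descent} they have one in \(N\). Now
\cref{Uniqueness}, applied in \(N\), shows that they induce the same embedding of
\(N\).

The first alternative therefore holds, and \(A\) is ordinal definable from a
bounded set \(X\subseteq\kappa\). Hence
\[V_{\kappa+3}\subseteq H_{\theta^+}\subseteq\HOD_A\subseteq\HOD_X\qedhere\]
\end{proof}

\begin{proof}[Proof of \cref{Main}]
By \cref{Quoted}(3), we may lower \(\kappa\) if necessary and assume that it is
supercompact. By \cref{Local}, there is a bounded set \(X\subseteq\kappa\) with
\(V_\kappa\subseteq\HOD_X\). By \cref{Quoted}(2), \(V=\HOD_X\). By \cref{Vopenka},
\(V\) is a generic extension of \(\HOD\) by a forcing of size less than
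\(\kappa\).
\end{proof}

Because the forcing is now smaller than \(\kappa\), the L\'evy--Solovay theorem
\cite{LevySolovay} applies to ultrafilters with critical point \(\kappa\) itself.
This gives the following sharpening of \cref{Quoted}(1).

\begin{cor}[Ultrapower Axiom]
If \(\kappa\) is strongly compact, then every \(\kappa\)-complete ultrafilter on
an ordinal is generated by its ordinal definable members.\qed
\end{cor}

\section{Questions}\label{QuestionSection}
There is still a gap between Kaplan's theorem and \cref{Local}. Our proof needs an
ultrafilter on \(P(\kappa)\) that contains as many as \(2^{2^\kappa}\) prescribed
sets, and we do not see how to manage with less.

\begin{qst}
Assume the Ultrapower Axiom and let \(\kappa\) be \(2^\kappa\)-supercompact. Must
\(V_\kappa\subseteq\HOD_X\) for some \(X\in V_\kappa\)?
\end{qst}

Goldberg's theorem for extendible cardinals requires only the Weak Ultrapower
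Axiom, in which the equation \(k_0\circ j_{U_0}=k_1\circ j_{U_1}\) is dropped from
the definition of a comparison. That equation is exactly what rules out twins, so
our argument does not apply under the weaker axiom.

\begin{qst}
Does \cref{Main} follow from the Weak Ultrapower Axiom?
\end{qst}

Finally, \cref{Grounds} shows that under the hypotheses of \cref{Main}, every set
is definable from a fixed small parameter together with parameters from any given
ground. This does not rule out a large forcing whose generic filter is definable
in the extension, as happens at a measurable cardinal in \cite{BenNeriaKaplan}.

\begin{qst}
Assume the Ultrapower Axiom and let \(\kappa\) be supercompact. Is \(V\) a generic
extension of each of its grounds by a forcing of size less than \(\kappa\)?
\end{qst}

\end{document}
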